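# When does semiclassical backreaction reverse mass inflation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged spherical black hole crossed by ingoing and outgoing radiation, with the Polyakov stress-energy tensor included self-consistently. For a large black hole we control the nonlinear solution over any time short compared with the evaporation time. Unless the curvature is already Planckian, the inner horizon moves inward until the classical luminosity falls to $l_{\rm P}^2\kappa^2/48\pi$, where $\kappa$ is the inner surface gravity of the exterior geometry. Mass inflation is then reversed, and the horizon returns to the Reissner–Nordström inner radius, where its rapid motion ends. For an influx decaying as $e^{-\gamma v}$, the reversal happens at sub-Planckian curvature if $\gamma>2\kappa/3$, and does not if $\gamma<2\kappa/3$. In particular, power-law tails never allow a sub-Planckian bounce in this model.

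## I. Introduction

The inner horizon of a charged black hole blueshifts the radiation that falls in after the collapse. If an outgoing flux is also present, the interior mass grows exponentially and the inner apparent horizon is driven inward. This is mass inflation [1–3].

Quantum fields supply a further ingoing flux, which does not decay and is expected to dominate asymptotically [4–7]. Its sign is expected to decide whether the interior contracts or expands [5, 6]. Whether it acts early enough to keep the curvature below the Planck scale was already asked in Refs. [5, 8].

Barceló, Boyanov, Carballo-Rubio and Garay addressed this at finite times in the Polyakov approximation. They found that the renormalised stress-energy tensor (RSET) tends to push the inner horizon outward [9], even on backgrounds undergoing mass inflation [10]. Extrapolating this tendency, they proposed that the horizon could bounce far below Planckian curvature and then quickly erase the trapped region. Their calculation evaluates the RSET on a prescribed background, holds the classical source fixed, and is valid for a short time.

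Self-consistent evolutions have been obtained numerically [11–13]. The closest is that of Boyanov, Hilditch and Semião [13], who saw no runaway of the inner horizon. They treated black holes of a few Planck lengths and left classical perturbations for future work. There are also approximate solutions for evaporating interiors [14], and recent analytical treatments on prescribed geometries [15, 16]. To our knowledge, there is no controlled solution of the competition posed in Ref. [10].

Here we give one. The metric, the classical fluxes and the RSET obey their coupled equations, and we bound the solution itself without truncating an expansion in $\hbar$. We prove that the reversal occurs, and obtain its time, the peak mass and the radius at which the horizon stops. We also find a sharp condition for it to be sub-Planckian. The main tool is an exact identity which limits how much the quantum flux on the horizon can grow as the horizon shrinks.

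Section II sets up the equations and data. Section III establishes existence and the necessary estimates. Section IV derives the motion of the horizon, the mass and the curvature. Section V discusses the consequences and limitations.

## II. Mass inflation with a quantum source

### A. Field equations

We set $G=c=1$ and write

$$ds^2=-e^{2\rho}du\,dv+r^2d\Omega^2 .\tag{1}$$

The classical matter is that of Poisson and Israel [1]: a Coulomb field of charge $Q>0$, and two neutral null fluids with $T_{vv}=L(v)/4\pi r^2$ and $T_{uu}=P(u)/4\pi r^2$. In the vacuum of the coordinates $\{u,v\}$, the Polyakov RSET used in Refs. [10, 13] is

$$\langle T_{vv}\rangle=\frac{\epsilon(\rho_{vv}-\rho_v^2)}{4\pi r^2},\qquad \langle T_{uv}\rangle=-\frac{\epsilon\rho_{uv}}{4\pi r^2},\qquad \epsilon=\frac{l_{\rm P}^2}{12\pi},\tag{2}$$

with an analogous $uu$ component. Subscripts $u,v$ on functions denote derivatives. The semiclassical Einstein equations are

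$$rr_{uv}+r_ur_v+\epsilon\rho_{uv}=\tfrac14e^{2\rho}\left(Q^2/r^2-1\right),\tag{3a}$$

$$r_{uv}/r+\rho_{uv}=-\tfrac14e^{2\rho}Q^2/r^4,\tag{3b}$$

$$r(r_{vv}-2\rho_vr_v)+\epsilon(\rho_{vv}-\rho_v^2)=-L,\tag{3c}$$

together with (3c) under $v\to u$, $L\to P$.

We make a field redefinition of the kind familiar from two-dimensional dilaton gravity [17]:

$$s=\sqrt{r^2-\epsilon},\qquad Y=\int s\,dr,\qquad E=e^{\omega}=g\,e^{2\rho},\qquad g=\frac{r+s}{2}\exp\left(\frac{r}{r+s}-\frac12\right).\tag{4}$$

Since $g'/g=2/(r+s)$, the function $\chi=r^2/2+\epsilon\rho$ equals $Y+\epsilon\omega/2$ up to a constant. Equation (3a) gives $\chi_{uv}$, and (3a) minus $\epsilon$ times (3b) gives $Y_{uv}$. Hence

$$Y_{uv}=EW,\qquad \omega_{uv}=-EZ,\tag{5}$$

$$W=\frac{r}{4gs}\left(\frac{Q^2}{r^2}-1+\frac{\epsilon Q^2}{r^4}\right),\qquad Z=\frac{1}{2gs}\left(\frac{Q^2-r^2}{r^2(r+s)}+\frac{Q^2}{r^3}\right).$$

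Define

$$a=Y_v,\quad K=-\omega_v,\quad S=\tfrac14\omega_v^2-\tfrac12\omega_{vv},\quad \bar S=\tfrac14\omega_u^2-\tfrac12\omega_{uu},\quad X=-\tfrac12\frac{dZ}{dY}.\tag{6}$$

The left side of (3c) equals $\chi_{vv}-(\chi_v^2-Y_v^2)/\epsilon$, so the constraints become

$$a_v+Ka=E\,(a/E)_v=\epsilon S-L,\qquad E\,(Y_u/E)_u=\epsilon\bar S-P.\tag{7}$$

Differentiating (6) and using (5) gives

$$a_u=EW,\qquad K_u=EZ,\qquad S_u=-EXa,\qquad \bar S_v=-EXY_u.\tag{8}$$

The combination $W-\epsilon Z/2=(Q^2/r^2-1)/4g$ has $Y$-derivative $-Z$. With (8), this shows that the constraints are preserved by the evolution.

At $\epsilon=0$ the three potentials are

$$\hat W=\frac{Q^2-r^2}{4r^3},\qquad \hat Z=\frac{3Q^2-r^2}{4r^5},\qquad \hat X=\frac{3(5Q^2-r^2)}{8r^7}.$$

For $\epsilon>0$, each term acquires a factor $1+O(\epsilon/r^2)$. Thus, for $r\le\bar r<Q$ and small $\epsilon/r^2$,

$$W,Z,X>0,\qquad Z/W\le c\,r^{-2},\qquad X/W\le c\,r^{-4}.\tag{9}$$

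We use the standard theory of the characteristic problem for a semilinear system such as (5). Smooth data have a unique local solution, which depends continuously on the data and on $\epsilon$ in the $C^1$ norm. It can be continued while $r$ stays in a compact subinterval of $(\sqrt\epsilon,\infty)$ and $\omega$ is bounded above.

### B. Initial data

As in Ref. [10], the black hole forms at $v=0$. Its initial mass is our unit of length, and $Q<1$. Put

$$m(v)=1+\int_0^vL\,dv',\qquad r_\pm(v)=m\pm\sqrt{m^2-Q^2}.$$

The final values are denoted by $m_\infty$ and $r_\pm$, and $\kappa=(r_+-r_-)/2r_-^2$.

The luminosity $L$ is smooth, positive and decreasing, with

$$L'/L\to-\gamma\quad\text{as }v\to\infty,\qquad 0\le\gamma<2\kappa.\tag{10}$$

For $\gamma=0$ we take a power-law tail [18], $L\sim bv^{-p}$ with $p>1$. Neither $L$ nor $P$ is assumed small.

On $v=0$, for $u_{\rm in}\le u\le u_{\max}$, we set $\rho=0$ and $rr_{uu}=-P$, with $r>0$. For $u\le u_0$ we take the Minkowski values $P=0$ and $r=-u/2$. The outflux $P$ is smooth, and positive on $(u_0,u_{\max}]$. It starts inside the trapped region, at a radius $r_{\rm s}=r(u_0,0)$ with $r_-(0)<r_{\rm s}<Q$. We fix $\bar r=(r_{\rm s}+Q)/2$.

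The outgoing cone $u=u_{\rm in}$ starts at any radius $r_{\rm in}\ge10m_\infty$. On it we set $K=2W$ and solve (7), with $a=\hat a$ at $v=0$, where

$$\hat a=\frac r2-m(v)+\frac{Q^2}{2r},\qquad \hat K=2\hat W,\qquad \hat S=\hat W^2-\hat Z\hat a.\tag{11}$$

For $\epsilon=0$ the region $u\le u_0$ is then charged Vaidya spacetime, $v$ is its advanced time, and (11) gives $a$, $K$ and $S$. This implements the "in" vacuum on a distant cone. Our estimates are uniform in $r_{\rm in}$, so the cone may be arbitrarily close to past null infinity.

Finally, define

$$L_*=\frac{\epsilon\kappa^2}{4}=\frac{l_{\rm P}^2\kappa^2}{48\pi},\qquad L(v_*)=L_*.\tag{12}$$

We keep the data fixed and take $\epsilon$ small. Then $v_*\sim(b/L_*)^{1/p}$ for a power law, and $v_*\sim\gamma^{-1}\ln(1/\epsilon)$ otherwise. We work on $0\le v\le T$, for any $T(\epsilon)$ with

$$T\ge2\max\{v_*,\kappa^{-1}\ln(1/\epsilon)\},\qquad \epsilon T\to0.$$

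The letter $c$ denotes positive constants independent of $\epsilon$. A subscript $0$ on $a$, $E$, $K$ or $S$ denotes its value on the ray $u=u_0$.

## III. Geometry of the self-consistent solution

We proceed from the outside inward, separating redshift and blueshift regions as in the classical analysis of Ref. [3]. In each region we assume a bound on the past of a point and derive a strictly better one. Continuity and the continuation criterion then give both existence and the bound.

### A. The outer region

Classically, the ray $u_0$ remains trapped by (7), and its radius decreases to $r_-$. Choose a large time $v_{\rm c}$, and a radius $r_{\rm c}$ strictly between $r_-(v_{\rm c})$ and the classical value of $r(u_0,v_{\rm c})$. The *outer region* consists of the points with $u\le u_0$ in whose past $r\ge r_{\rm c}$. In this subsection constants may depend on these choices.

Let $N=-E/2Y_u$ and $\theta=\bar S/r_u^2$. Where $Y_u<0$, Eqs. (7) and (8) give, at fixed $v$,

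$$\partial_r\ln N=-\frac{\epsilon\theta}{s},\quad \partial_ra=-2NsW,\quad \partial_rK=-2NsZ,\quad \partial_rS=2NsXa,\tag{13}$$

and, at fixed $u$,

$$\theta_v=2Ns^2X+\left(4NW+\frac{2ra}{s^3}\right)\theta,\qquad \theta|_{v=0}=O(r^{-2}).\tag{14}$$

On the initial cone, $S=W^2+a\,dW/dY$ and $(a-\hat a)_v=O(\epsilon/r^2)$. Hence $1/4\le r_v\le1$ there, and $a,K,S$ differ from (11) by $O(\epsilon)$. Also $(\ln N)_v=2W(N-1)$ with $W<0$, so $N-1$ remains $O(\epsilon/r_{\rm in}^2)$.

Assume now that $Y_u<0$ and $|\theta|\le\Theta w$, where $w=\min\{1,T^2/r^2\}$ and $\Theta\ge1$. Since $r\le r_{\rm in}+T$, we have $r_{\rm in}^{-2}\le cw$. The first equation in (13) gives

$$|N-1|\le c\,\Theta\epsilon\,\ell(r),\qquad \ell(r)=\int_r^\infty w\,\frac{dr'}{r'}\le\frac Tr,\qquad \int_0^\infty\ell\,dr=2T.$$

In particular $Y_u$ stays negative. The other three equations give

$$|a-\hat a|+|K-\hat K|+|S-\hat S|\le c\,\Theta\,\epsilon T.\tag{15}$$

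The source in (14) is therefore $O(r^{-3})$, and the coefficient of $\theta$ is

$$-2(mr-Q^2)/r^3+O(\Theta\epsilon T/r^2).$$

For $r\ge Q$ this coefficient is below $-(1-Q)/r^2$, so $|\theta|$ cannot increase once it exceeds a fixed constant. For $r_{\rm c}\le r\le Q$ the coefficient is bounded. An outgoing ray spends only a bounded advanced time there, because (15) makes $a$ uniformly negative in that zone after $v_{\rm c}$. Hence $|\theta|\le c$.

A ray which reaches $r\ge2T+10m_\infty$ started at a radius of at least $\max\{r/2,10m_\infty\}$, and has $r_v\ge1/4$ throughout. On such a ray (14) gives $|\theta|\le c/r^2$.

Altogether $|\theta|\le cw$, with $c$ independent of $\Theta$ for small $\epsilon$. Taking $\Theta>2c$ closes the argument.

By (15), the data induced on $u_0$ converge to their classical values on $[0,v_{\rm c}]$. The curve $\Gamma=\{r=r_{\rm c}\}$ thus lies in $v>v_{\rm c}$. It is spacelike, and the ray $u_0$ crosses it after a bounded time.

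### B. The neighbourhood of $r_-$

Given a small $\eta>0$, choose $v_{\rm c}$ so that $r_{\rm c}-r_-$ and $m_\infty-m(v_{\rm c})$ are below $\eta$. For small $\epsilon$, Eq. (15) gives on $\Gamma$

$$|r-r_-|+|a|+|K-\kappa|+|S-\kappa^2/4|=O(\eta).\tag{16}$$

We show that (16) holds in the whole future of $\Gamma$ with $u\le u_0$.

Assume there that $|a|\le1$ and that $r$ lies in a fixed small interval around $r_-$. By (8) and (9), $a$ and $K$ increase with $u$, and $|K_u|+|S_u|\le c\,a_u$. Integrating from $\Gamma$ along an ingoing ray gives

$$K\ge\kappa/2,\qquad |K-K_\Gamma|+|S-S_\Gamma|\le c\,|a-a_\Gamma|.$$

Integrating $a_v+Ka=\epsilon S-L$ from $\Gamma$ along an outgoing ray then gives

$$\sup|a|+\int|a|\,dv\le c\left(\eta+\int_{v_{\rm c}}^\infty L\,dv+\epsilon T\right)=O(\eta).$$

This improves both assumptions and proves (16).

Since $\eta$ is arbitrary, $a_0$, $K_0$ and $S_0$ are bounded, and

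$$a_0=o(1),\qquad K_0=\kappa+o(1),\qquad \epsilon S_0=(1+o(1))L_*,\qquad E_0=e^{-(\kappa+o(1))v}.\tag{17}$$

Here $o(1)$ is a quantity that becomes arbitrarily small once $v$ is large enough and $\epsilon$ is small enough, uniformly for $v\le T$. In particular $E_0\le ce^{-\kappa v/2}$.

### C. The mass-inflated region

Call a strip $u_0\le u\le u_2$ *regular* if the classical solution exists on it for all $v\ge0$, with $r$ bounded below by some $r_{\min}>0$.

Such strips always exist. Classically (7) gives $Y_u<0$, hence $r\le r_{\rm s}$ and $Y_{uv}>0$. Therefore $Y(u,v)-Y(u_0,v)\ge Y(u,0)-Y(u_0,0)$, and the condition $r_{\rm s}^2-r(u_2,0)^2<r_-^2$ is sufficient.

Fix any regular strip, and assume $r_{\min}/2\le r\le\bar r$ for the semiclassical solution. By (5), the integral of $EW$ over $[u_0,u]\times[0,v]$ is an alternating sum of four values of $Y$, so it is bounded. By (9) the integral of $EZ$ is bounded too, and so is $\omega(u,v)-\omega(u_0,v)$. Using (5) and (8) again,

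$$c^{-1}E_0\le E\le cE_0,\qquad |Y_u|+|\bar S|\le c,\qquad |a-a_0|+|S-S_0|\le cE_0.\tag{18}$$

For any fixed $v_1$ and $v\ge v_1$, we also have

$$|Y_u(u,v)-Y_u(u,v_1)|\le ce^{-\kappa v_1/2}.\tag{19}$$

On $[0,v_1]$ the solution converges to the classical one as $\epsilon\to0$. If $v_1$ is large, (16) and (19) show that $r$ changes arbitrarily little afterwards. This improves the assumption on $r$, so the solution exists on the strip up to $T$ and satisfies (18).

The same argument shows that $Y_u(u_0,v)\le ce^{-\kappa v_1/2}$ for all $v\le T$. The $u$ constraint gives

$$\frac{E_0}{E}Y_u\le Y_u(u_0,v)+c\epsilon-c^{-1}\int_{u_0}^uP\,du'.$$

Fix $u_1\in(u_0,u_2)$ close enough to $u_0$ that $a<0$ on $[u_0,u_1]$ at $v=0$. Taking $v_1$ large and $\epsilon$ small, we obtain

$$Y_u\le-c^{-1}\qquad\text{for }u_1\le u\le u_2.\tag{20}$$

### D. Down to Planckian curvature

The inner horizon may leave the strip and reach much smaller radii. Note that (3b) states $G^\theta{}_\theta=Q^2/r^4$ exactly. Let $\mathcal D$ be the set of points with $u_0\le u\le u_{\max}$ and $v\le T$ in whose past

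$$Q^2/r^4<\delta/\epsilon.\tag{21}$$

The constant $\delta>0$ will depend on the data but not on $\epsilon$. Thus (21) fails only at curvatures of order $l_{\rm P}^{-2}$. In $\mathcal D$ the ratio $\epsilon/r^2$ is small.

We claim that $Y_u<0$ in $\mathcal D$ for $u\ge u_1$. Otherwise there is a zero of $Y_u$ with no other such zero in its past. In that past $r\le\bar r$ for $u\ge u_1$, so $Y_u$ increases monotonically with $v$ from its negative initial value. Equations (8) and (9) give

$$\epsilon\bar S=\epsilon\bar S|_{v=0}+\epsilon\int\frac XW\,|Y_u|\,dY_u\le c(\epsilon+\delta).$$

Choose $\delta$ so that this is below the minimum of $P$ on $[u_1,u_{\max}]$. By (7), $Y_u/E$ then decreases with $u$ from its negative value at $u_1$, which is a contradiction.

It follows that $r\le\bar r$ and (9) hold throughout $\mathcal D$. Moreover $\omega_{uv}<0$ bounds $\omega$ from above. The solution therefore cannot break down before (21) is saturated.

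## IV. Backreaction on the inner horizon

### A. Direction of motion

By the inner horizon we mean the locus $a=0$ in $r<Q$. In the outer region $a<0$ for $r\le Q$, while beyond $\Gamma$ and in $\mathcal D$ we have $a_u>0$. Each ingoing ray therefore meets this horizon at most once, at a position $u_{\rm i}(v)$ with radius $R_{\rm i}(v)$. Differentiating $a=0$ gives

$$\frac{du_{\rm i}}{dv}=\frac{L-\epsilon S_{\rm i}}{EW},\qquad \frac{dR_{\rm i}}{dv}=r_u\frac{du_{\rm i}}{dv},\tag{22}$$

where $S_{\rm i}$ is the value of $S$ on the horizon.

The mechanism proposed in Ref. [10] relies on the growth of the quantum term as the horizon shrinks. We can compute this growth exactly. By (8), $S_u=-(X/W)\,a\,a_u$, so for a horizon point in $\mathcal D$

$$S_{\rm i}-S_0=\int_{a_0}^0\frac XW\,|a|\,da,\qquad\text{and hence}\qquad 0\le\epsilon(S_{\rm i}-S_0)\le c\,\delta\,a_0^2.\tag{23}$$

The enhancement is quadratic in the small expansion $a_0$. To compare it with $L$, set $y=a_0/\sqrt L$. From (7),

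$$y'=-\left(K_0+\frac{L'}{2L}\right)y+\frac{\epsilon S_0-L}{\sqrt L}.$$

Since $\gamma<2\kappa$, the bracket exceeds a positive constant after a fixed time. For $v\le v_*$ the source is $O(\sqrt L)$. Therefore

$$a_0^2\le\zeta(v)L(v)\qquad(v\le v_*),\tag{24}$$

where $\zeta$ is bounded, independent of $\epsilon$, and tends to zero. After $v_*$ the source $\epsilon S_0-L$ in (7) is $O(\epsilon)$. For all $v\le T$ we thus have

$$|a_0|\le c\sqrt{L+\epsilon},\qquad E_0\le c\sqrt L,\tag{25}$$

where the second bound follows from the positivity of the same bracket.

Reduce $\delta$ so that $c\delta\sup\zeta\le1/2$, with $c$ as in (23). For $v\le v_*$,

$$L-\epsilon S_{\rm i}\ge(1-c\delta\zeta)L-\epsilon S_0.$$

On any fixed time interval this is positive for small $\epsilon$. At later times it equals $(1-o(1))L-(1+o(1))L_*$. In the other direction, (23) always gives $L-\epsilon S_{\rm i}\le L-\epsilon S_0$. Hence, for every fixed $\nu>0$ and small enough $\epsilon$, throughout $\mathcal D$

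$$\frac{du_{\rm i}}{dv}>0\ \text{ if }\ L\ge(1+\nu)L_*,\qquad \frac{du_{\rm i}}{dv}<0\ \text{ if }\ L\le(1-\nu)L_*.\tag{26}$$

For $u\ge u_1$ we have $r_u<0$, so these are inward and outward radial motion, respectively. The inward phase lies entirely in $u>u_1$, by our choice of $u_1$. The turning time is thus set by $L=L_*$, however far the horizon has sunk within $\mathcal D$.

### B. Reversal of the mass

Let $J=-a_0/E_0$, which is positive at $v=0$. By (18) and (20), the Misner–Sharp mass on $u_1\le u\le u_2$ is

$$M_{\rm MS}=\frac r2+\frac{2rg\,Y_u\,a}{s^2E}=A\,J+O(1),\qquad c^{-1}\le A\le c.\tag{27}$$

The constraint (7) integrates exactly to

$$J=J_{\rm cl}-J_{\rm q},\qquad J_{\rm cl}=J(0)+\int_0^v\frac{L}{E_0}\,dv',\qquad J_{\rm q}=\int_0^v\frac{\epsilon S_0}{E_0}\,dv'.$$

If a positive function $f$ satisfies $f'/f=\lambda+o(1)$ with $\lambda>0$, its integral is $(1+o(1))f/\lambda$. By (17), $J_{\rm q}=(1+o(1))L_*/\kappa E_0$. On bounded time intervals $J_{\rm q}=O(\epsilon)$, so $J>0$ there. Let $v_{\rm b}$ denote the last zero of $J$.

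**Unbounded classical inflation, $\gamma<\kappa$.** The same rule applies to $J_{\rm cl}$, and

$$J=\frac1{E_0}\left[(1+o(1))\frac{L}{\kappa-\gamma}-(1+o(1))\frac{L_*}{\kappa}\right].\tag{28}$$

The mass rises to a peak and then becomes negative, with

$$\ln M_{\rm peak}=(\kappa-\gamma+o(1))\,v_*,\qquad L(v_{\rm b})=\left(1-\frac\gamma\kappa+o(1)\right)L_*.\tag{29}$$

In the strip, $a/E_0=-J+O(1)$. So after a bounded time $a<0$ on the whole strip, and any horizon present there has left through $u=u_2$. The horizon sweeps back across the strip when $L$ reaches the value in (29).

**Faster decay, $\gamma\ge\kappa$.** Now $\ln J_{\rm cl}=o(v)$. Comparison with $J_{\rm q}$ places every zero of $J$ at $v=(1+o(1))\kappa^{-1}\ln(1/\epsilon)$.

Both cases are summarised by

$$\ln(1/\epsilon)=(\bar\gamma+o(1))\,v_{\rm b},\qquad \bar\gamma=\min\{\gamma,\kappa\}.\tag{30}$$

After $v_{\rm b}$ we have $a_0>0$, while $a<0$ on $\Gamma$. The horizon therefore lies in the region covered by (16), and

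$$R_{\rm i}(v)=r_-+o(1)\qquad\text{for }v_{\rm b}\le v\le T.\tag{31}$$

During this time, by (15), all spheres of the outer region with radius in a fixed compact subinterval of $(r_-,r_+)$ remain trapped.

For $\gamma>\kappa$ the turning point itself can lie inside the strip. Since $S>0$ there after a fixed time, (7) gives on the ray $u_2$

$$\frac aE\ge\frac aE\bigg|_{v=0}-c\epsilon-\int_0^T\frac LE\,dv.$$

By dominated convergence, the right side tends to the classical limit of $a/E$ on that ray. If this limit is positive, the horizon never reaches $u_2$.

Such data exist. Take $r_{\rm s}$ slightly above $r_-(0)$, $r(u_2,0)$ slightly below it, and both fluxes weak. Then $a(u_2,0)>0$. Classically $K_0\le\kappa$, so by (18) the integral is at most $c\int Le^{\kappa v}dv$, which is small.

### C. Curvature at the reversal

Let $\mathcal R$ be the largest modulus of an eigenvalue of the Riemann tensor acting on bivectors. For the metric (1) these eigenvalues are

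$$4e^{-2\rho}\rho_{uv},\qquad \frac{2M_{\rm MS}}{r^3},\qquad e^{-2\rho}\left(\frac{2r_{uv}}r\pm\sqrt{G_{uu}G_{vv}}\right).\tag{32}$$

Thus $\mathcal R$ is a scalar invariant, it controls the Kretschmann scalar, and $Q^2/r^4\le3\mathcal R$ by (3b).

In the strip, (3a) and (3b) show that $e^{-2\rho}r_{uv}$ and $e^{-2\rho}\rho_{uv}$ are $O(1+|M_{\rm MS}|)$. By (18) and (25), this is $O(\sqrt{L+\epsilon}/E_0)$. The constraints give

$$G_{vv}=\frac2{rs}\left[L-\epsilon S+O(\epsilon a^2)\right],\qquad G_{uu}=\frac2{rs}\left[P-\epsilon\bar S+O(\epsilon Y_u^2)\right].$$

Hence, in the whole strip,

$$\mathcal R\le c\,\frac{\sqrt{L+\epsilon}}{E_0}.\tag{33}$$

On $[u_1,u_2]$ we have $G_{uu}\ge c^{-1}$. When $|L/L_*-1|\ge\nu$, Eqs. (17) and (18) also give $|G_{vv}|\ge c_\nu^{-1}(L+\epsilon)$. At these points the reverse of (33) holds, with a constant depending on $\nu$, by the last pair of eigenvalues in (32).

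The region $u\le u_0$ obeys the same upper bound to exponential accuracy. In the outer region $\mathcal R$ is bounded, by Sec. III A. On an outgoing ray which crossed $\Gamma$ with $E=E_\Gamma$, the bound $K\ge\kappa/2$ and Eqs. (5) and (8) give $Y_u=O(E_\Gamma)$ and $\bar S=O(E_\Gamma^2)$. With $\kappa'=\kappa+O(\eta)$, Eqs. (16) and (7) give

$$\frac{E_\Gamma}{E}\le e^{\kappa'v},\qquad |a|\frac{E_\Gamma}{E}\le c+\int_0^v(L+c\epsilon)e^{\kappa'v'}dv'\le c\sqrt{L+\epsilon}\,e^{\kappa'v}.$$

Substitution in (32) yields $\mathcal R\le c_\eta\sqrt{L+\epsilon}\,e^{\kappa'v}$.

Let $\mathcal R_{\max}$ be the maximum of $\mathcal R$ over $u\le u_2$, $v\le v_{\rm b}$. We bound it above with these estimates. We bound it below with the reverse of (33) at $v=(1-\sigma)v_{\rm b}$, for arbitrarily small fixed $\sigma>0$, where $L/L_*$ is bounded away from one. Since $L(v_{\rm b})=O(\epsilon)$, Eqs. (17) and (30) give

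$$\boxed{\ \ln(\epsilon\,\mathcal R_{\max})=\left(\kappa-\tfrac32\bar\gamma+o(1)\right)v_{\rm b}\ }\tag{34}$$

If $\gamma<2\kappa/3$, the lower bound already makes $\epsilon\mathcal R$ arbitrarily large while $L\ge(1+\nu)L_*$. So $\mathcal R$ first reaches $\delta/3\epsilon$ during the inward phase of (26). Before that time, all points with $u\ge u_0$ belong to $\mathcal D$, and (26) applies to the horizon at any depth.

We have therefore proved the following alternative, for any data of Sec. II B and sufficiently small $\epsilon$.

* **If $\gamma<2\kappa/3$, which includes all power laws, there is no sub-Planckian bounce.** Wherever the inner horizon lies in the domain, its radius decreases strictly up to the first advanced time at which $\mathcal R$ reaches $\delta/3\epsilon=4\pi\delta/l_{\rm P}^2$.

* **If $2\kappa/3<\gamma<2\kappa$, the horizon returns to $r_-$ at sub-Planckian curvature.** On any regular strip and its entire past, up to the return time, $\mathcal R_{\max}=\epsilon^{1/2-\kappa/\bar\gamma+o(1)}\ll l_{\rm P}^{-2}$.

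For $2\kappa/3<\gamma<\kappa$, quantum backreaction thus reverses a classically unbounded mass inflation before the Planck scale is reached. The mass peaks at $\epsilon^{1-\kappa/\gamma+o(1)}$.

## V. Conclusions and discussion

The outward tendency found in Ref. [10] survives in the self-consistent theory. For every tail considered here, the quantum flux eventually wins. Equation (31) shows that it only undoes the inward displacement of the horizon. The trapped region survives for all times short compared with the evaporation time, in line with the absence of a runaway in Ref. [13].

For the power-law tails that motivated Ref. [10], the reversal comes too late for the semiclassical equations to be trusted. The quantum flux does grow as the horizon shrinks, but (23) and (24) keep this growth below the classical flux until the curvature is Planckian. The early bounce in the example of Ref. [10] uses a different classical source, held fixed, and does not carry over to the charged black hole with null radiation.

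As an order of magnitude, take a solar mass, $p=12$, and $b$ and $\kappa$ of order one. The reversal occurs at $v_*\sim10^6$, whereas the curvature is Planckian when $v$ is a few hundred. The resulting scale $\ln M_{\rm peak}\sim l_{\rm P}^{-2/p}$ also appeared in Ref. [10], from a heuristic one-photon cutoff on the tail. Here it follows from the field equations.

The result has the following limits.

* For $\gamma<\kappa$ the horizon leaves every regular strip, and its turning point may lie outside the development of our data. The reversal of the mass and the return of the horizon are causally independent of that deeper region.
* A sub-Planckian reversal does not regularise the interior. By (33) and its reverse, the curvature goes on growing as $\sqrt\epsilon\,e^{(\kappa+o(1))v}$. Beyond the Planck scale, our statements describe only the model equations.
* Our curvature measure is a scalar invariant, and components in a boosted frame can be larger. The constant $\delta$ depends on the data, and the borderline $\gamma=2\kappa/3$ is not decided.
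* The Polyakov approximation fixes the sign of the quantum flux. For a minimally coupled scalar in four dimensions, the computed flux at the inner horizon is negative only close to extremality [6].

Extending the analysis to four dimensions would require a bound like (23) for the full RSET on a shrinking horizon.
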